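# Étale reconstruction over Kummer-nondegenerate fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A field $k$ satisfies étale reconstruction if finite type $k$-schemes and their morphisms can be recovered, up to universal homeomorphism, from their étale topoi. This is known for infinite finitely generated fields and for sub-$\ell$-adic fields. We give a necessary and sufficient condition for it, valid whenever the Kummer theory of $k$ is nondegenerate: every automorphism of $\bar k$ that commutes with an open subgroup of the Galois group must be a power of Frobenius. We deduce étale reconstruction for function fields over arbitrary fields, for all discretely valued fields of mixed characteristic, and for every Galois extension of a number field other than $\overline{\mathbf Q}$. An example shows that the criterion fails without nondegeneracy.

## 0 Introduction

Let $k$ be a field of exponential characteristic $p$, with algebraic closure $\Omega$ and absolute Galois group $G_k$. A geometric morphism of étale topoi is *pinned* if it maps closed points to closed points. Following Carlson, Haine, and Wolf [CHW], we say that $k$ *satisfies étale reconstruction* if the functor
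$$(-)_{\text{ét}}\colon \mathbf{Sch}^{\mathrm{ft}}_k[\mathrm{UH}^{-1}]\longrightarrow \mathbf{RTop}^{\mathrm{pin}}_k$$
is fully faithful. The source consists of finite type $k$-schemes with universal homeomorphisms inverted. The target consists of topoi over $\operatorname{Spec}(k)_{\text{ét}}$ and pinned morphisms. Grothendieck [Gr] predicted this property for finitely generated fields of characteristic $0$, and [CHW] establishes it for all infinite finitely generated fields. In this paper we ask which fields have it.

There is one evident obstruction. Put
$$Z_k=\{\sigma\in\operatorname{Aut}(\Omega) : \sigma\text{ commutes with an open subgroup of }G_k\}.$$
This group contains the powers of $\operatorname{Frob}\colon x\mapsto x^p$. Any other element produces a pinned morphism that does not come from geometry (Proposition 1.5).

We show that under a mild hypothesis this is the only obstruction. Call $x\in\Omega^\times$ *$k$-divisible* if there is a finite extension of $k$ in which $x$ is an $m$-th power for every $m$ prime to $p$. Let $k_{\mathrm{div}}$ be the smallest perfect subfield of $\Omega$ containing these elements; it need not contain $k$. We call $k$ *nondegenerate* if $[\Omega:k_{\mathrm{div}}]=\infty$. In characteristic $0$ these are the torally Kummer-nondegenerate fields of Hoshi, Mochizuki, and Tsujimura [HMT].

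**0.1 Theorem.** *A nondegenerate field $k$ satisfies étale reconstruction if and only if $Z_k=\operatorname{Frob}^{\mathbf Z}$.*

The criterion can be checked in many cases.

**0.2 Theorem.** *The following fields satisfy étale reconstruction:*

1. *every nondegenerate field that has a nontrivial discrete valuation;*
2. *every finitely generated transcendental extension of an arbitrary field;*
3. *every field of characteristic $0$ that has a discrete valuation of positive residue characteristic;*
4. *every Galois extension of an infinite finitely generated field, except the separable closure.*

Examples are $\mathbf C(t)$, $\overline{\mathbf F}_p(t)$, $\mathbf Q_\ell^{\mathrm{ur}}$, $\mathbf Q^{\mathrm{ab}}$, $\mathbf Q^{\mathrm{solv}}$, and the field of totally real numbers. Both theorems rest on a rigidity statement that mentions neither topoi nor Galois groups.

**0.3 Theorem.** *Let $\Omega$ be an algebraically closed field and $F\subset\Omega$ a perfect subfield with $[\Omega:F]=\infty$. Let $X$ be a smooth connected affine curve over $\Omega$, with smooth completion $\bar X=X\sqcup B$. Let $f\colon X(\Omega)\to\Omega$ be a map with finite fibers such that*
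$$\prod_x (b-f(x))^{\operatorname{ord}_x g}\in F^\times \tag{R}$$
*whenever $b\in\Omega$ and $g\in\Omega(X)^\times$ has value $1$ at every point of $B\cup f^{-1}(b)$. Then $f=\sigma\circ h$ for some $\sigma\in\operatorname{Aut}(\Omega)$ and $h\in\mathcal O(X)$.*

One would like Theorem 0.1 to hold for all fields, but it does not.

**0.4 Theorem.** *There is a field $k$ of characteristic $0$ with $Z_k=1$ that does not satisfy étale reconstruction.*

We do not classify the degenerate fields that satisfy étale reconstruction. In particular, $\mathbf F_q((t))$ is degenerate and we leave it undecided.

### Earlier work

Voevodsky [Vo] proved reconstruction for normal schemes over finitely generated fields of characteristic $0$ by pulling back Kummer classes. That idea is also our starting point. His method was extended in [CHW] and, in positive characteristic, independently by Berens [Be]. Its most general form, [CHW, Theorem 0.2], requires a discrete valuation, the absence of divisible points on tori, and the absence of divisible torsion in Picard groups. The condition on tori forces $k_{\mathrm{div}}$ to be the prime field. Thus Theorem 0.2(1) weakens that condition and removes the one on Picard groups. We use the formal reductions of [CHW].

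Carlson and Stix [CS] deduced reconstruction over sub-$\ell$-adic fields from Mochizuki's anabelian Hom-theorem. This case is contained in Theorem 0.2(3), whose proof uses no $\ell$-adic Hodge theory. Part of their argument works over all Kummer-faithful fields of characteristic $0$, as does Hoshi's theorem on isomorphisms [Ho]. These fields are nondegenerate, so Theorem 0.1 applies to all of them. Reconstruction fails for some of them, since Asayama [As] found Kummer-faithful algebraic extensions of $\mathbf Q$ with abelian absolute Galois group.

Theorem 0.3 is related to the theorems of Zilber [Zi] and Castle, Dan-Cohen, and Hasson [CDH] on abstract isomorphisms of (generalized) Jacobians. Here $f$ need not be bijective, and our information is only modulo $F^\times$. The new step is to use Ramsey theory to construct a valuation on an ultrapower of $\Omega$ along which $f$ can be differentiated. This replaces Voevodsky's discrete valuation. Ramsey theory was applied to multiplicative subgroups of fields earlier, for instance in [BS].

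### Linear overview

Section 1 reduces Theorem 0.1 to functions on curves and shows that these satisfy (R). Section 2 collects facts about polynomial maps and field embeddings. Section 3 constructs the valuation, and Section 4 uses it to prove Theorem 0.3. Section 5 proves Theorems 0.1 and 0.2. Appendix A proves Theorem 0.4.

### Notational conventions

"Almost all" means all but finitely many. Points of $\Omega$-varieties are closed points. In characteristic $0$, both $\operatorname{Frob}$ and perfection are the identity. We write $\widehat{\mathbf Z}_{p'}=\prod_{\ell\ne p}\mathbf Z_\ell$.

## 1 Pinned functions

In this section we translate étale reconstruction into a statement about functions on $\Omega$-points. The objects $G_k$, $Z_k$, and $k_{\mathrm{div}}$ do not change when $k$ is replaced by its perfect closure. Neither does étale reconstruction: this follows from [CHW, §2.3], since a finite type scheme over the perfect closure descends to a finite subextension. We therefore assume in this section that $k$ is perfect.

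**1.1 Recollection.** We use two results of [CHW, §3 and §4.3].

1. For $L/k$ algebraic and $Y$ of finite type over $k$, pinned morphisms $\operatorname{Spec}(L)_{\text{ét}}\to Y_{\text{ét}}$ over $k$ correspond bijectively to $Y(L)$. Hence a pinned morphism $\varphi\colon X_{\text{ét}}\to Y_{\text{ét}}$ over $k$ induces a $G_k$-equivariant map $\varphi(\Omega)\colon X(\Omega)\to Y(\Omega)$.
2. Suppose that for every smooth connected affine $k$-scheme $X$ and every pinned $\varphi\colon X_{\text{ét}}\to\mathbf A^1_{\text{ét}}$ over $k$, the map $\varphi(\Omega)$ is given by a regular function on $X^{\mathrm{perf}}$. Then $k$ satisfies étale reconstruction.

**1.2 Definition.** Let $V$ be an $\Omega$-variety. A function $f\colon V(\Omega)\to\Omega$ is *pinned* if it is induced by a pinned morphism $(V_E)_{\text{ét}}\to(\mathbf A^1_E)_{\text{ét}}$ over $E$, where $V_E$ is a model over a finite extension $E/k$. It is *algebraic* if $f^q$ is regular for some power $q$ of $p$.

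**1.3 Observation.** By passing to slice topoi we may enlarge $E$ at will. Pinned functions have closed fibers and are stable under precomposition with morphisms of varieties.

Let $b\in E$, let $U=V\smallsetminus f^{-1}(b)$, and let $m$ be prime to $p$. The $\mu_m$-torsor $u^m=T-b$ over $\mathbf A^1\smallsetminus\{b\}$ pulls back to a $\mu_m$-torsor $U_m\to U_E$. Its fiber at $x\in U(E)$ has class $f(x)-b\in E^\times/m$. Slicing again gives a $\mu_m$-equivariant pinned function $f_m$ on $U_m$ with $f_m^m=f-b$.

**1.4 Lemma.** *A nonconstant pinned function $f$ on a smooth connected affine curve $X$ has finite fibers and satisfies* (R) *with $F=k_{\mathrm{div}}$.*

*Proof.* The fibers are proper closed subsets. Given $b$ and $g$, put $U=X\smallsetminus f^{-1}(b)$. Enlarge $E$ so that $b$, $g$, and the zeros and poles of $g$ are defined over $E$. Near the support of $\operatorname{div}g$, the torsor $U_m$ is obtained by extracting an $m$-th root of a function $u\in E(X)^\times$ that is invertible on this support. The order of $u$ at every point of $U_E$ is divisible by $m$. Weil reciprocity gives
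$$\prod_x u(x)^{\operatorname{ord}_x g}=\prod_z \operatorname{Nm}_{E(z)/E}(g(z))^{\operatorname{ord}_z u}.$$
The right side is an $m$-th power because $g=1$ outside $U$. Since $u(x)=f(x)-b$ in $E^\times/m$ and $\deg\operatorname{div}g=0$, the product in (R) is an $m$-th power in $E$. The field $E$ does not depend on $m$. ∎

The next result gives one direction of Theorem 0.1, for every field.

**1.5 Proposition.** *If $k$ satisfies étale reconstruction, then $Z_k=\operatorname{Frob}^{\mathbf Z}$.*

*Proof.* Let $\sigma$ commute with $G_E$, where $E/k$ is finite. Then $\sigma(E)=E$. A finite étale $E$-algebra is an algebra of $G_E$-equivariant $\Omega$-valued functions, so $\sigma$ acts on it naturally and semilinearly. This gives an isomorphism between $\operatorname{Spec}(\sigma|_E)_{\text{ét}}$ and the identity of $\operatorname{Spec}(E)_{\text{ét}}$.

By means of this isomorphism, the automorphism $\mathrm{id}\times\operatorname{Spec}(\sigma|_E)$ of $\mathbf A^1_E$ defines a pinned morphism over $E$, and hence over $k$. It acts on $\Omega$-points over $E$ by $a\mapsto\sigma^{-1}(a)$. By reconstruction, some Frobenius twist of $\sigma^{-1}$ is given by a polynomial. A polynomial that defines a field automorphism is a power of $\operatorname{Frob}$. ∎

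**1.6 Proposition.** *If every pinned function on a smooth connected affine curve is algebraic, then $k$ satisfies étale reconstruction.*

*Proof.* By Recollection 1.1 and Galois descent, it suffices to show that a pinned function $f$ on a smooth connected affine $\Omega$-variety $V$ is algebraic. We use induction on $\dim V\ge2$.

It is enough to find a nonempty étale $V$-scheme $U$ on which $f$ is algebraic. Indeed, by descent some $f^q$ then agrees with a rational function $h$ on a dense open subset of $V$. Restricting to normalized curves that meet this open subset shows that $h$ has no poles, and then that $h=f^q$ everywhere.

We may assume $f\neq0$ and shrink $V$ so that $f$ has no zeros. By Artin's theorem on elementary fibrations [SGA4, XI 3.3] and an étale base change, we can choose $U=\bar U\smallsetminus\bigsqcup_i Y_i$ as follows. The map $\bar U\to S$ is a smooth proper family of connected curves over a smooth connected affine base, the $Y_i$ are disjoint sections, and $U\to S$ is affine and has a section.

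Let $C$ be a closed fiber of $U\to S$. The function $f_m$ of Observation 1.3, with $b=0$, is algebraic over $C$. So $U_m|_C$ is the Kummer torsor of $f|_C$. Therefore the order of $f|_C$ at $Y_i$, an element of $\mathbf Z[1/p]$, is congruent modulo $m$ to the residue of $U_m$ along $Y_i$. As $m$ is arbitrary, this order $e_i$ is independent of $C$.

Choose a power $q$ of $p$ with all $qe_i\in\mathbf Z$. The divisor $\sum qe_iY_i$ is principal on every closed fiber. By the seesaw theorem it is the divisor of a function $h$, after shrinking $S$. Then $f^q/h$ is constant on fibers, and its restriction to the section is algebraic by induction. ∎

## 2 Background on polynomial maps and field embeddings

We recall the combinatorial tools in §2.1. In §2.2 we explain how polynomial maps give rise to field embeddings.

### 2.1 Polynomial maps

An *$r$-cube* in an abelian group is a family $z_J=z_0+\sum_{j\in J}z_j$ indexed by $J\subset\{1,\dots,r\}$. A function $u$ with values in an abelian group *has degree $<r$ on a set $A$* if $\sum_J(-1)^{|J|}u(z_J)=0$ for every $r$-cube contained in $A$. It is *polynomial* if it has degree $<r$ on the whole group for some $r$.

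If $u$ has degree exactly $d\ge1$, its $d$-th difference is a nonzero multiadditive function of $z_1,\dots,z_d$. Hence a polynomial map from a field of positive characteristic to a $\mathbf Q$-vector space is constant. A polynomial map between $\mathbf Q$-vector spaces is an ordinary polynomial on each finite-dimensional subspace.

A *copy* of a subset $W$ of a $K$-vector space is a set $w+tW$ with $t\in K^\times$.

**2.1 Recollection (Gallai's theorem).** Let $K$ be an infinite field, $W$ a finite subset of a $K$-vector space, and $c\geq1$. There is a finite set $W'$ such that every coloring of $W'$ with $c$ colors contains a monochromatic copy of $W$. To see this, apply the Hales–Jewett theorem [HJ] through the map $(w_i)\mapsto\sum x_iw_i$ on $W^N$, where $x_1,\dots,x_N\in K$ have no vanishing nonempty subsum.

The following differencing argument is classical.

**2.2 Lemma.** *Let $\ell_1,\dots,\ell_r$ be pairwise nonproportional nonzero linear forms on a $K$-vector space $V$, and let $A\subset K$ be finite. Every sufficiently large finite $W\subset V$ satisfies $A\subset\ell_1(W)$ and has the following property. If $\sum_i u_i\circ\ell_i$ is defined and vanishes on a copy $w+tW$, then $u_1$ has degree $<r$ on $\ell_1(w)+tA$.*

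*Proof.* Lift each $r$-cube $(z_J)$ in $A$ to a cube $(w_J)$ with $\ell_1(w_j)=z_j$ for all $j$ and $\ell_j(w_j)=0$ for $j\ge2$. Let $W$ contain these finitely many cubes. In the alternating sum over the cube $(w+tw_J)$, the terms involving $u_j$ cancel for each $j\ge2$. ∎

### 2.2 Field embeddings

Let $L\supset\Omega$ be algebraically closed. Two embeddings $\Omega\to L$ are *equivalent* if they differ by a power of $\operatorname{Frob}$. A *system* is a finite family of pairwise inequivalent embeddings. We write $V^\sigma$ for the base change of an $\Omega$-variety along $\sigma$. The next lemma goes back to Artin.

**2.3 Lemma.** *For a system $(\sigma_i)$ and an irreducible $\Omega$-variety $V$, the points $(\sigma_ix)_i$ with $x\in V(\Omega)$ are dense in $\prod_iV^{\sigma_i}$.*

*Proof.* For $V=\mathbf A^1$ the closure is a subgroup. If it were proper, a nonzero additive polynomial would vanish on it. This contradicts the linear independence of distinct embeddings. The case of $\mathbf A^d$ follows by taking products. In general, use a dominant generically finite rational map to $\mathbf A^d$ and compare dimensions. ∎

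**2.4 Definition.** A subset of $V(\Omega)$ is *generic* if it contains $\{x:(\sigma_ix)_i\in W\}$ for some system of embeddings $\Omega\to\Omega$ and some dense open $W\subset\prod V^{\sigma_i}$.

**2.5 Observation.** Equivalent embeddings give homeomorphic base changes, so any two systems can be merged. The following facts are then immediate from Lemma 2.3 and, for (3), a dimension count.

1. Finite intersections of generic sets are generic, and generic sets are dense.
2. Preimages of generic sets under dominant morphisms are generic. So are their preimages under $\sigma\colon V(\Omega)\to V^\sigma(\Omega)$ for $\sigma\in\operatorname{Aut}(\Omega)$.
3. Let $V'\to V$ be dominant and generically finite, and let $A\subset V'(\Omega)$ be generic. Then for generic $x\in V(\Omega)$ the fiber over $x$ is nonempty and contained in $A$.
4. If $A$ is generic in a torsor under a connected commutative algebraic group, then every element of the group is a difference of two elements of $A$.

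Call a homomorphism $\Omega^\times\to\Omega^\times$ *monomial* if it is a product of integer powers of embeddings $\Omega\to\Omega$. Finitely many monomials can be written in terms of a single system.

**2.6 Lemma.** *Let $\theta\colon\Omega^\times\to\Omega^\times$ be a homomorphism and $\kappa\supset\Omega$ a field. Let $P\colon\Omega\to\kappa$ be a nonzero map with $P(0)=0$. If $P$ and $\theta P$ are both polynomial, then $\theta$ is monomial.*

*Proof.* We extend characters by $0$ at $0$. The group algebra $\kappa[\Omega^\times]$ acts by dilation on functions on $\Omega^\times$. Choose a homomorphism from $\kappa[\Omega^\times]/\operatorname{Ann}(P)$ to an algebraically closed field $L$, and let $\psi\colon\Omega^\times\to L^\times$ be the resulting character. For every cube of large dimension, both
$$\sum_{z_J\ne0}(-1)^{|J|}[z_J]\qquad\text{and}\qquad\sum_{z_J\ne0}(-1)^{|J|}\theta(z_J)[z_J]$$
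annihilate $P$. Hence $\psi$ and $\theta\psi$ are polynomial.

By a theorem of Djament, Touzé, and Vespa [DTV, Proposition 10.1], a nonconstant multiplicative polynomial map from a commutative ring to an algebraically closed field is a product of ring homomorphisms. So $\theta=\prod\sigma_i^{n_i}$ for a system of embeddings $\Omega\to L$ and nonzero integers $n_i$. By Lemma 2.3 the factors $\sigma_i^{n_i}$ are uniquely determined, so $\operatorname{Aut}(L/\Omega)$ permutes them. Their values therefore have finite orbits, and thus lie in $\Omega$. ∎

## 3 Construction of an infinitesimal

In this section and the next we work in the setting of Theorem 0.3. Our goal here is Proposition 3.7, which supplies an element $\delta$ that behaves like an infinitesimal from the point of view of $f$.

If $\Omega/F$ is transcendental, adjoin a transcendence basis to $F$ and take the perfect closure. This preserves the hypotheses. So we assume that **$\Omega/F$ is an infinite Galois extension**.

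### 3.1 Symbols and linear systems

**3.1 Notation.** Put $X_b=f^{-1}(b)$ and $S_b=B\cup X_b$. For a divisor $D=\sum n_xx$ on $X$, put
$$N(D)=\prod_x(T-f(x))^{n_x}\in\Omega(T).$$
Consider the homomorphism $g\mapsto N(\operatorname{div}g)(b)\in\Omega^\times/F^\times$ on functions invertible along $S_b$. By (R) it factors through the surjection $g\mapsto(g(y))_{y\in S_b}$. Its components are homomorphisms
$$\varepsilon_{b,y}\colon\Omega^\times\to\Omega^\times/F^\times\qquad(y\in S_b).$$
For $y\in X$ we write $\varepsilon_y=\varepsilon_{f(y),y}$.

**3.2 Notation.** Let $n=2\operatorname{genus}(\bar X)+1+|B|$. For an effective divisor $D$ on $X$ of degree at least $n$, put
$$V_D=H^0(\bar X,\mathcal O(D))\supset V_D^0=H^0(\bar X,\mathcal O(D-B)).$$
For $y\in\bar X$ put $\ell_y(s)=(t_ys)(y)$, where $t_y$ is a local equation of $D$ and $t_y=1$ for $y\notin D$. Both line bundles are very ample. So the $\ell_y$ are nonzero and pairwise nonproportional on $V_D$, and for $y\in X$ the same holds on $V_D^0$.

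For $s\in V_D$ without zeros on $B$, put $N_s=N(D+\operatorname{div}s)$. This is a monic polynomial of degree $\deg D$. It vanishes at $b$ exactly when $\ell_y(s)=0$ for some $y\in X_b$. Otherwise
$$N_s(b)\equiv c_b\prod_{y\in S_b}\varepsilon_{b,y}(\ell_y(s))\pmod{F^\times},\tag{3.3}$$
with $c_b\in\Omega^\times$ independent of $s$. For $b\notin f(D)$ we can take $c_b=N_1(b)$. For $s\in1+V_D^0$ the factors with $y\in B$ are trivial.

**3.4 Construction.** Let $K\supset F_K$ be the ultrapowers of $\Omega\supset F$ along a nonprincipal ultrafilter on $\mathbf N$. A sequence whose degrees over $F$ tend to infinity defines an element transcendental over $F_K$. Hence there is a nontrivial valuation $v\colon K^\times\to\mathbf Q$ that is trivial on $F_K$. It is then trivial on $\Omega$ as well.

The maps $f$, $\varepsilon_{b,y}$, and $s\mapsto N_s$ extend to the ultrapowers, and (3.3) holds for $b\in\Omega$ and $s\in V_D\otimes K$. Put $\chi_{b,y}=v\circ\varepsilon_{b,y}$ and $\chi_y=v\circ\varepsilon_y$. These homomorphisms on $K^\times$ vanish on $\Omega^\times$. We keep this notation in further ultrapowers.

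The field $\Omega$ embeds in the residue field of $v$. So $v(N_s(b))$ equals the least valuation of a coefficient of $N_s$ for all $b\in\Omega$ with at most $\deg D$ exceptions. We call these values *exceptional for $s$*.

**3.5 Lemma.** *There are infinitely many $y\in X$ with $\chi_y\ne0$.*

*Proof.* Suppose not, and fix $D$. For $h\in V_D^0\otimes K$, formula (3.3) gives $v(N_{1+h}(b))=0$ for almost all $b\in\Omega$. So the roots of $N_{1+h}$ have nonnegative valuation. Every point of $X(K)$ lies on $D+\operatorname{div}(1+h)$ for some such $h$. Thus $v\ge0$ on $f(X(K))$.

Choose $x\in X$ with $f(x)\notin f(D)$ and $g\in1+V_D^0$ vanishing at $x$. Then $R=N(\operatorname{div}g)$ is nonconstant, and (R) gives $R(b)\in F$ for $b\in\Omega\smallsetminus f(X)$. Hence every $b\in K\smallsetminus f(X(K))$ satisfies $R(b)\in F_K$ and is algebraic over $F_K$. It follows that $v\geq0$ on all of $K$, which is absurd. ∎

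### 3.2 The Ramsey argument

Fix a set $T_0\subset\Omega$ with $n+2$ elements. For $y\in X$ put $r_y=|S_{f(y)}\cup f^{-1}(T_0)|$. Call $Y\subset X$ *tame* if for all finite $Y_0\subset Y$ and $A\subset K$ there is a copy of $A$ in $K^\times$ on which $\chi_y$ has degree $<r_y$ for every $y\in Y_0$.

**3.6 Lemma.** *Some cofinite subset of $X$ is tame.*

*Proof.* By Zorn's lemma there is a maximal tame set $Y$. Suppose that there are points $y_0,\dots,y_n\notin Y$ with distinct images $b_i=f(y_i)$. Choose one pair $(Y_0,A)$, with $Y_0\subset Y$, such that for each $i$ the required copy fails to exist for $(Y_0\cup\{y_i\},A)$.

Put $T_1=T_0\cup\{b_0,\dots,b_n\}$ and $S=B\cup f^{-1}(T_1)$. Choose $D$ of degree $n$ disjoint from $S$. Take $W\subset V_D\otimes K$ large enough for Lemma 2.2, applied for each $i$ to the forms indexed by $S_{b_i}\cup f^{-1}(T_0)$, with $\ell_{y_i}$ listed first. Let $W'$ be given by Gallai's theorem for $2^{|T_1|}$ colors, and put $A'=\bigcup_{y\in S}\ell_y(W')$. Since $Y$ is tame, there is a copy $\beta+tA'\subset K^\times$ on which $\chi_y$ has degree $<r_y$ for all $y\in Y_0$.

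For $w\in W'$ the section $s=\beta+tw$ has no zeros on $S$. Color $w$ by the set of elements of $T_1$ that are exceptional for $s$, and choose a monochromatic copy of $W$. Its color has at most $n$ elements. It therefore omits some $b=b_i$ and some $c\in T_0\smallsetminus\{b\}$. On this copy, (3.3) gives
$$\sum_{y\in S_b}\chi_{b,y}(s(y))-\sum_{y\in S_c}\chi_{c,y}(s(y))=0.$$
By Lemma 2.2, $\chi_{y_i}$ has degree $<r_{y_i}$ on a copy of $A$ inside $\beta+tA'$. This contradicts the choice of $(Y_0,A)$. So $X\smallsetminus Y$ lies in at most $n$ fibers. ∎

**3.7 Proposition.** *There are an ultrapower $K'$ of $K$, an element $\delta\in K'\smallsetminus K$, and a finite set $\Sigma\subset\Omega$ with the following properties, where $X^\circ=X\smallsetminus f^{-1}(\Sigma)$.*

1. *$\chi_y(1+z\delta)=0$ for all $y\in X^\circ$ and $z\in K$.*
2. *$\chi_y(\delta)\ne0$ for some $y\in X^\circ$.*

*Proof.* Let $Y$ be cofinite and tame. For each pair $(Y_0,A)$ with $0\in A$, choose a copy $\beta+tA$ as in the definition of tameness. Take an ultrafilter on the directed set of pairs that contains all tails, and let $\delta$ be the class of $(t/\beta)$. Then $\delta\ne0$ and $1+z\delta\ne0$ for $z\in K$. For $y\in Y$, the function
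$$u_y(z)=\chi_y(1+z\delta)$$
is a polynomial map from $K$ to a $\mathbf Q$-vector space, and $u_y(0)=0$.

We claim that $u_y=0$ for almost all $y$. This gives (1). Given (1), Lemma 3.5 lets us arrange (2) by multiplying $\delta$ by an element of $K^\times$.

In positive characteristic the claim is automatic. In characteristic $0$, suppose it fails. Choose a set $T_1\subset\Omega$ of $n+2$ elements whose fibers lie in $Y$ and each contain a point with $u_y\ne0$. Put $S=f^{-1}(T_1)$ and $r=|S|$, and let $d$ bound the degrees of the $u_y$ with $y\in S$. Choose $D$ of degree $n$ disjoint from $S$, and $h\in V_D^0$ without zeros on $S$. For $s\in V_D$ without zeros on $B\cup S$, for $\eta\in K$, and for $b\in T_1$, we have
$$v(N_{s+\delta\eta h}(b))=\sum_{y\in X_b}u_y\bigl(\eta h(y)/s(y)\bigr).$$
For each $\eta$, two of these $n+2$ values agree. They are polynomial in $\eta$, and a finite-dimensional $\mathbf Q$-vector space is not a finite union of proper algebraic subsets. So for each $s$ two of them agree for all $\eta$. Color $s$ by such a pair.

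Apply Gallai's theorem over $\Omega$, translating $W'$ by a constant so that its members have no zeros on $B\cup S$. Then apply Lemma 2.2 with $A=\{0,\dots,r+d\}$. We obtain a point $y$ with $u_y\ne0$ and elements $\beta,t\in\Omega^\times$ such that, for every $\eta\in K$, the function
$$m\longmapsto u_y\bigl(\eta/(\beta+tm)\bigr)$$
is defined and has degree $<r$ on $A$.

Let $e\ge1$ be the degree of $u_y$. Regard its $e$-th difference as a nonzero linear map $\Lambda$ on the ring $R=K^{\otimes_{\mathbf Q}e}$. Then $I=\{\rho:\Lambda(R\rho)=0\}$ is a proper ideal. Put $q(m)=(\beta+tm)^{\otimes e}$. Taking $e$-th differences in $\eta$ shows that $m\mapsto q(m)^{-1}\in R/I$ has degree $<r$ on $A$. So it agrees on $A$ with some $Q\in(R/I)[m]$ of degree $<r$.

The polynomial $qQ-1$ has degree $<r+d$ and vanishes on $A$, hence is zero. This is impossible, because $q$ has positive degree and invertible leading coefficient. ∎

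## 4 Proof of rigidity

In §4.1 we differentiate $f$ in the direction of $\delta$ and find that the symbols are built from field embeddings. In §4.2 we deduce Theorem 0.3.

Fix $K'$, $\delta$, and $\Sigma$ as in Proposition 3.7, and put $\nu_y=\chi_y(\delta)$. Let $F'\subset K'$ be the ultrapower of $F_K$. Let $\mathcal O$, $\mathfrak m$, and $\kappa$ be the valuation ring, maximal ideal, and residue field of $K'$. The field $\kappa$ is algebraically closed and contains $\Omega F'$, and $\Omega\cap F'=F$.

### 4.1 The symbols

**4.1 Observation.** Let $a\in\Omega$ and $a'\in\kappa$. If $(b-a')/(b-a)\in F'$ for almost all $b\in\Omega$, then $a=a'$. Otherwise, subtracting $1$ and taking ratios would put almost all elements $b-a$ in one coset of $F^\times$.

Call $D=y_1+\dots+y_m$ *admissible* if $m\ge n$, the $y_j$ lie in $X^\circ$, and the values $a_j=f(y_j)$ are distinct.

**4.2 Lemma.** *For $y\in X^\circ$ we have $\nu_y>0$, and $\varepsilon_y(1+z\delta)$ has a representative in $1+\mathfrak m$ for every $z\in\Omega$.*

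*Proof.* Let $D$ be admissible and $h\in V_D^0$. By (3.3), $v(N_{1+\delta h}(b))=0$ for almost all $b$, so $N_{1+\delta h}\in\mathcal O[T]$. Moreover,
$$v(N_{1+\delta h}(a_j))=\begin{cases}\nu_{y_j}&\text{if }\ell_{y_j}(h)\ne0,\\ \infty&\text{otherwise.}\end{cases}\tag{4.3}$$
Hence $\nu_y\ge0$ on $X^\circ$, and the set $X^+=\{y\in X^\circ:\nu_y>0\}$ contains some point $y_0$.

We show that $X^+$ is infinite. Choose $D$ with $f(y_0)\notin f(D)$, and $h\in V_D^0$ with $h(y_0)\ne0$. For $b\notin\Sigma\cup f(D)$,
$$v(N_{1+h/\delta}(b))=-\sum_{y\in X_b,\ h(y)\ne0}\nu_y.$$
This is negative for $b=f(y_0)$. So $N_{1+h/\delta}\notin\mathcal O[T]$, and the expression is negative for almost all $b$, as required.

Now let $y\in X^\circ$, $b=f(y)$, and $z\in\Omega$. Choose an admissible $D$ of large degree supported in $X^+\smallsetminus X_b$. By Riemann–Roch there is $h\in V_D^0$ with $h(y)=z$ that vanishes on the rest of $X_b$. By (4.3), $N_{1+\delta h}\equiv N_1\pmod{\mathfrak m}$. So the representative $N_{1+\delta h}(b)/N_1(b)$ of $\varepsilon_y(1+z\delta)$ lies in $1+\mathfrak m$.

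Finally, let $y_1\in X^\circ$. Complete it to an admissible $D$ with $y_2,\dots,y_n\in X^+$, and choose $h\in V_D^0$ with $\ell_{y_1}(h)\ne0$. The reduction of $N_{1+\delta h}$ has roots $a',a_2,\dots,a_n$ for some $a'\in\kappa$. By (3.3) and the previous paragraph, $(b-a')/(b-a_1)\in F'$ for almost all $b$. Thus $a'=a_1$, and (4.3) gives $\nu_{y_1}>0$. ∎

The group $\operatorname{Gal}(\Omega/F)$ is uncountable, so it contains an element $\tau$ that is not a power of $\operatorname{Frob}$. Extend $\tau$ to an automorphism of $\kappa$ over $F'$. The formula
$$\theta_y(z)=\tau(\varepsilon_y(z))/\varepsilon_y(z)$$
defines a homomorphism $\theta_y\colon\Omega^\times\to\Omega^\times$, with no ambiguity left.

**4.4 Proposition.** *For almost all $y\in X$, the homomorphism $\theta_y$ is monomial.*

*Proof.* It suffices to show that every admissible $D$ of degree $n$ contains a point with this property. Order its points so that $\nu_{y_1}$ is minimal, and let $\varpi\in\mathfrak m$ represent $\varepsilon_{y_1}(\delta)$. For $h\in V_D^0$, interpolation at the $a_j$ and (4.3) show that $(N_{1+\delta h}-N_1)/\varpi\in\mathcal O[T]$. Its reduction $Q_h\in\kappa[T]$ has degree $<n$.

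We show that $h\mapsto Q_h(a_1)$ is polynomial. Let $b\notin\Sigma\cup f(D)$ have nonempty fiber $\{x_1,\dots,x_r\}$. Let $(h_J)$ be an $r$-cube in $V_D^0$ with $h_i(x_i)=0$ for $i\geq1$. By (3.3),
$$\prod_JN_{1+\delta h_J}(b)^{(-1)^{|J|}}\in F'^\times.$$
This product also lies in $1+\mathfrak m$, so it equals $1$. Expanding modulo $\varpi\mathfrak m$ gives
$$\sum_J(-1)^{|J|}Q_{h_J}(b)=0.$$

Let the group ring of $V_D^0$ act on functions by translation. Write $I$ for its augmentation ideal, and $I_x$ for the ideal generated by the elements $[h]-1$ with $\ell_x(h)=0$. We have shown that $\prod_{x\in X_b}I_x$ annihilates $h\mapsto Q_h(b)$. Now interpolate $Q_h(a_1)$ from each of two disjoint sets of $n$ such values $b$. This gives disjoint finite sets $Y,Y'\subset X$ such that $\prod_{x\in Y}I_x$ and $\prod_{x'\in Y'}I_{x'}$ both annihilate $h\mapsto Q_h(a_1)$. Since $I_x+I_{x'}=I$ for $x\ne x'$,
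$$I^{|Y||Y'|}=\prod_{x,x'}(I_x+I_{x'})\subset\prod_{x\in Y}I_x+\prod_{x'\in Y'}I_{x'}.$$
So $h\mapsto Q_h(a_1)$ is polynomial.

Choose $h$ with $\ell_{y_1}(h)=1$, and put $P(z)=Q_{zh}(a_1)/c_{a_1}$ for $z\in\Omega$. Then $P$ is polynomial and $P(0)=0$. By (3.3) and Lemma 4.2, $P(z)\in\varepsilon_{y_1}(z)F'^\times$ for $z\ne0$. Hence $\theta_{y_1}P=\tau\circ P$ is polynomial too, and Lemma 2.6 applies. ∎

### 4.2 Algebraization

Enlarge $\Sigma$ so that $\theta_y$ is monomial for every $y\in X^\circ$.

**4.5 Proposition.** *There are $\sigma\in\operatorname{Aut}(\Omega)$ and $h\in\Omega(X)$ with $f(y)=\sigma(h(y))$ for generic $y$.*

*Proof.* Fix $D$ of degree $n$, and let $\mathcal A$ be the affine space $1+V_D^0$. Write $N_s^\tau$ for the result of applying $\tau$ to the coefficients of $N_s$. For $b\notin\Sigma$ and $s\in\mathcal A$ with $N_s(b)\ne0$, formula (3.3) gives
$$N_s^\tau(\tau b)=R_b(s)N_s(b),\qquad R_b(s)=\frac{\tau c_b}{c_b}\prod_{y\in X_b}\theta_y(\ell_y(s)).\tag{4.6}$$

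*Step 1: finitely many embeddings determine $N_s$.* By Lemma 2.3 there is a finite set $T_1\subset\Omega\smallsetminus\Sigma$ such that no nonzero polynomial of bidegree at most $(n,n)$ vanishes at all $(b,\tau b)$ with $b\in T_1$. Consider the linear equations
$$M'(\tau b)=R_b(s)M(b)\qquad(b\in T_1)$$
for monic polynomials $M,M'$ of degree $n$. For generic $s$ their only solution is $(N_s,N_s^\tau)$. Indeed, $M'(T')N_s(T)-N_s^\tau(T')M(T)$ vanishes at the chosen points, and hence identically.

Choose a system $(\sigma_i)$ that expresses all $\theta_y$ with $f(y)\in T_1$. Put $\mathcal P=\prod\mathcal A^{\sigma_i}$ and $\mathbf s=(\sigma_is)_i$. The coefficients of our equations are rational functions of $\mathbf s$. By density and Cramer's rule, there are $\mathbf N,\mathbf N'\in\Omega[\mathcal P][T]$ and $0\ne q\in\Omega[\mathcal P]$ such that for generic $s$
$$N_s(T)=\mathbf N(\mathbf s,T)/q(\mathbf s),\qquad N_s^\tau(T)=\mathbf N'(\mathbf s,T)/q(\mathbf s).$$
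For each fixed $b$ we have $N_s(b)\ne0$ for generic $s$, so $N_s$ is not generically constant. Thus $\mathbf N$ has an irreducible factor $Q$ that lies in neither $\Omega[\mathcal P]$ nor $\Omega[T]$.

*Step 2: the zeros of $Q$ are hyperplanes.* For $y'\in X^{\sigma_i}$, let $H_i(y')\subset\mathcal P$ be the hyperplane on which the $i$-th section vanishes at $y'$. Different pairs $(i,y')$ give different hyperplanes.

The polynomials $Q(T)$ and $\mathbf N'(T')$ are coprime on $\mathcal P\times\mathbf A^2$. So for $(b,b')$ in a dense open subset of $\mathbf A^2$, the locus $Q(b)=0$ is a nonempty hypersurface in $\mathcal P$, and $\mathbf N'(b')$ vanishes on none of its components. This applies to $(b,\tau b)$ for generic $b$.

Fix such a $b\notin\Sigma$. Merge $(\sigma_i)$ with a system that expresses $R_b$. This changes $\mathcal P$ only by a homeomorphism and by adding factors. On the new space, (4.6) and density give $\mathbf N'(\tau b)=R_b\mathbf N(b)$. So each component of $Q(b)=0$ pulls back to a pole of $R_b$. It is therefore of the form $H_i(\sigma_iy)$ with $y\in X_b$.

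*Step 3: the graph of $f$.* Consider the closed sets
$$\Gamma_i=\{(y',b)\in X^{\sigma_i}\times\mathbf A^1: Q(b)\text{ vanishes on }H_i(y')\}.$$
For generic $b$, the fiber of $\Gamma_i$ over $b$ lies in $\sigma_i(X_b)$, and it is nonempty for some $i$. Hence for some $\sigma=\sigma_i$ there is an irreducible curve $\Gamma\subset\Gamma_i$ dominating $\mathbf A^1$. It also dominates $X^\sigma$, because the sets $X_b$ are disjoint.

By Observation 2.5, for generic $y'\in X^\sigma$ the fiber of $\Gamma$ over $y'$ is nonempty and consists of points $(\sigma y,f(y))$ with $y\in X$. This has two consequences.

First, $\sigma$ is surjective. Choose a nonconstant $\pi\in\mathcal O(X)$. A generic element of $\Omega$ has the form $\pi^\sigma(\sigma y)=\sigma(\pi(y))$, and every element is a difference of two generic ones.

Second, the fiber over a generic $y'$ is a single point, so $\Gamma\to X^\sigma$ has separable degree $1$. Thus some $p$-power of the coordinate $b$ is a rational function of $y'$. Twisting $\sigma$ by a power of $\operatorname{Frob}$ gives the proposition. ∎

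*Proof of Theorem 0.3.* Put $f'=\sigma\circ h$ on the complement $X'\subset X$ of the poles of $h$. The function $h$ is nonconstant. For $b\in\Omega$ let $U_b\subset X'$ be the set where neither $f$ nor $f'$ equals $b$. Extend
$$\rho(x)=(b-f(x))/(b-f'(x))\in\Omega^\times/F^\times$$
to divisors on $U_b$. By (R) and Weil reciprocity for $h-\sigma^{-1}b$, the map $\rho$ kills $\operatorname{div}g$ whenever $g=1$ on $\bar X\smallsetminus U_b$. So it factors through the relative Picard group $J^\bullet$ of $(\bar X,\bar X\smallsetminus U_b)$.

The generalized Jacobian $J^0$ is connected. If $m=\dim J^0$, the sum map $(U_b)^m\to J^m$ is dominant and generically finite [Se, Chapter V]. Since $\rho$ is trivial on generic points, Observation 2.5 shows that it is trivial on a generic subset of $J^m$, and hence on $J^0$. It is also trivial on some class of degree $1$, so it is trivial. Varying $b$ and using Observation 4.1, we get $f=f'$ on $X'$.

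Suppose that $h$ has a pole of order $e$ at $x_0\in X$, and take $b\ne f(x_0)$. For $z\in\Omega^\times$ choose $g$ with $g(x_0)=z$ and $g=1$ on the rest of $\bar X\smallsetminus U_b$. By Weil reciprocity the product in (R) equals $\sigma(z)^{-e}$. Hence $F=\Omega$, a contradiction. So $h\in\mathcal O(X)$. ∎

## 5 Reconstruction for nondegenerate fields

We first prove the criterion, and then verify it for the fields in Theorem 0.2. Throughout, $E$ denotes a finite extension of the perfect closure of $k$.

*Proof of Theorem 0.1.* Necessity is Proposition 1.5. Conversely, assume that $Z_k=\operatorname{Frob}^{\mathbf Z}$. Let $f$ be a nonconstant pinned function on a smooth connected affine curve. By Lemma 1.4 and Theorem 0.3, $f=\sigma\circ h$. For large $E$ both $f$ and $h$ are $G_E$-equivariant. Since $h$ takes almost all values, $\sigma$ commutes with $G_E$. So $\sigma$ is a power of $\operatorname{Frob}$, and $f$ is algebraic. Now apply Proposition 1.6. ∎

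Write $\operatorname{cyc}\colon\operatorname{Aut}(\Omega)\to\widehat{\mathbf Z}_{p'}^\times$ for the cyclotomic character. Call $e\in\widehat{\mathbf Z}_{p'}$ *rational* if a nonzero integer multiple of $e$ is an integer. The rational units are the elements $\pm p^j$.

**5.1 Lemma.** *Let $\sigma\in\operatorname{Aut}(\Omega)$ commute with $G_E$.*

1. *For $x\in E^\times$ and $m$ prime to $p$, we have $\sigma x=x^{\operatorname{cyc}(\sigma)}$ in $E^\times/m$.*
2. *If $k$ is nondegenerate and $\operatorname{cyc}(\sigma)$ is rational, then $\sigma\in\operatorname{Frob}^{\mathbf Z}$.*

*Proof.* Applying $\sigma$ to a Kummer cocycle of $x$ gives a Kummer cocycle of $\sigma x$. This proves (1).

For (2), twist by $\operatorname{Frob}$ so that $\operatorname{cyc}(\sigma)=\pm1$. Put $F=k_{\mathrm{div}}$ and let $x\in\Omega\smallsetminus F$. By (1), applied to $E(x)$, there are $c,c'\in F^\times$ with
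$$\sigma x=cx^{\pm1},\qquad cx^{\pm1}+1=c'(x+1)^{\pm1}.$$
For the sign $-$, every such $x$ is quadratic over the perfect field $F$, contradicting nondegeneracy. For the sign $+$, we get $c=c'=1$. So $\sigma$ fixes $\Omega\smallsetminus F$, and hence all of $\Omega$. ∎

*Proof of Theorem 0.2.* (1) Let $\sigma$ commute with $G_E$. Extend the valuation to $E$, normalized to have value group $\mathbf Z[1/p]$, and choose $x$ of value $1$. By Lemma 5.1(1), $\operatorname{cyc}(\sigma)$ is the value of $\sigma x$, so it is rational. Apply Lemma 5.1(2) and Theorem 0.1.

(2) Let $k_0$ be the ground field. In a finite extension of $k$, an element transcendental over $k_0$ has nonzero value at some discrete valuation. So $k_{\mathrm{div}}$ lies in the algebraic closure of $k_0$, and (1) applies.

(3) Let $\ell$ be the residue characteristic, and embed $\Omega$ in an algebraic closure of the completion $\hat k$. A $k$-divisible element $x$ is a unit with roots of all orders in some finite extension $L/\hat k$. Let $L_0$ be the maximal unramified subextension. The residue extension of $L/L_0$ is finite and purely inseparable, so $x\in\mathcal O_{L_0}^\times(1+\mathfrak m_L)^{\ell^j}$ for every $j$. Since $L_0$ is closed, $x\in L_0$. Thus $k_{\mathrm{div}}\subset\hat k^{\mathrm{ur}}$. The roots of $\ell$ have unbounded degree over this field, so (1) applies.

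(4) Let $k$ be Galois over an infinite finitely generated field $k_0$, with $G_k\ne1$. Since $k_0$ is Hilbertian, a nontrivial closed normal subgroup of $G_{k_0}$ is neither finite nor solvable [FJ, §16.11]. Let $G_1=G_k\cap\ker(\operatorname{cyc})$, and let $G_2$ be its closed commutator subgroup. Then $G_2$ is normal in $G_{k_0}$ and nontrivial, hence infinite.

We claim the following. *Let $x,x'\in E^\times$ and $e\in\widehat{\mathbf Z}_{p'}$ satisfy $x'=x^e$ in $E^\times/m$ for all $m$ prime to $p$. If $G_2$ does not fix $x$, then $e$ is rational, and $e=0$ when $x'=1$.*

Taking $x'=1$ and $e=1$ shows that $G_2$ fixes $k_{\mathrm{div}}$, so $k$ is nondegenerate. Taking $x'=\sigma x$ shows that $\operatorname{cyc}(\sigma)$ is rational for $\sigma\in Z_k$. So the claim finishes the proof.

To prove the claim, raise $x$ and $x'$ to a power of $p$ so that they lie in a finite Galois extension $L/k_0$ with $E\subset(kL)^{\mathrm{perf}}$. There is $\gamma\in G_1$ such that $y=\gamma x/x$ is not a root of unity. Otherwise $\gamma\mapsto\gamma x/x$ would be a homomorphism on $G_1$, and would kill $G_2$. Put $y'=\gamma x'/x'$.

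Let $H=G_{L(\mu_\infty)}$, and let $c_z\colon H\to\widehat{\mathbf Z}_{p'}(1)$ be the Kummer character of $z\in L^\times$. The character $c_{x'}-ec_x$ vanishes on $G_k\cap H$. This group contains $\gamma^{-1}\eta\gamma\eta^{-1}$ for every $\eta\in H$. Since $c_{\gamma z}(\eta)=c_z(\gamma^{-1}\eta\gamma)$, it follows that $c_{y'}=ec_y$.

The kernel of $L^\times/m\to\operatorname{Hom}(H,\mu_m)$ is $H^1(L(\mu_\infty)/L,\mu_m)$. By Sah's lemma it is killed by the number $w$ of roots of unity in $L$. The group $L^\times$ is free abelian modulo torsion, so there is a homomorphism $\lambda\colon L^\times\to\mathbf Z$ with $\lambda(y)\ne0$. Then $w\lambda(y')=we\lambda(y)$ in $\widehat{\mathbf Z}_{p'}$, which proves the claim. ∎

## Appendix A. Failure of the criterion for a degenerate field

In this appendix we construct pinned morphisms by moving the points of $\mathbf P^1$ along a Galois-invariant isotopy. No field automorphism is involved, and this leads to Theorem 0.4.

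**A.1 Proposition.** *Let $k$ be a henselian discretely valued field of residue characteristic $0$ and of cardinality at most that of $\mathbf C$. Then $k$ does not satisfy étale reconstruction.*

*Proof.* Let $v$ be the valuation, $t$ a uniformizer, and $\kappa((t))$ the completion. Let $S$ be obtained from $\operatorname{Spec}k[s]$ by inverting all polynomials whose roots all have negative valuation. For $x\in\mathbf P^1(\Omega)$ define a section $\tilde x$ of $\mathbf P^1\times S_\Omega$ by $\tilde x=x+s$ if $v(x)\ge0$, and $\tilde x=x$ otherwise. These sections are pairwise disjoint, and $x\mapsto\tilde x$ is $G_k$-equivariant.

There is a natural map $\operatorname{Spec}\kappa[[t,s]][1/t]\to S$. By Abhyankar's lemma, every finite étale cover of its source comes from $\kappa((t))$, and $G_{\kappa((t))}=G_k$. So the points $s=0$ and $s=t$ define conjugate sections of $\pi_1(S)\to G_k$. Hence both lift to $k$-points of a pro-finite-étale cover $\tilde S\to S$ for which $\tilde S_\Omega$ is the universal cover of $S_\Omega$.

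Let $\mathcal C$ be the category of constructible sheaves of sets on $\mathbf P^1\times\tilde S$ that, over $\Omega$, are locally constant on finitely many of the sections and on their complement. We claim that restriction to the fiber over either $k$-point is an equivalence from $\mathcal C$ to the category of constructible sheaves on $\mathbf P^1_k$.

By Galois descent we may check this over $\Omega$, for one finite set of sections at a time. We may then extend scalars to $\mathbf C$ and use the stratified Riemann existence theorem [BGH]. Over an open subset of $\mathbf A^1$ where the sections are disjoint, the family is a topological fiber bundle of stratified spaces. Its base has the homotopy type of a finite graph, with free fundamental group $\pi$. Constructible sheaves on the total space are therefore $\pi$-equivariant constructible sheaves on the fiber.

On the fiber, Hom sets are finite, and there are finitely many isomorphism classes with given stalk cardinalities. So each object and each morphism becomes equivariant for a subgroup of finite index in $\pi$. Passing to the limit over the covers proves the claim.

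Composing one equivalence with the inverse of the other gives an autoequivalence of the constructible sheaves on $\mathbf P^1_k$ that commutes with pullback from $k$. It extends to an autoequivalence of $(\mathbf P^1_k)_{\text{ét}}$ over $k$, which is necessarily pinned. The underlying homeomorphism moves $0$ and fixes all rational points of negative valuation. No endomorphism of $\mathbf P^1_k$ does this. ∎

*Proof of Theorem 0.4.* Let $k$ be the algebraic closure of $\mathbf Q(t,e^t)$ in $\mathbf Q((t))$. This field is henselian, so by Proposition A.1 it does not satisfy étale reconstruction. We regard $\Omega$ as a field of Puiseux series over $\overline{\mathbf Q}$.

Let $\sigma\in Z_k$. Since $G_k\to G_{\mathbf Q}$ is surjective, $\sigma$ restricts to an element of $Z_{\mathbf Q}$. That group is trivial by Theorem 0.2 and Proposition 1.5. So $\sigma$ is $\overline{\mathbf Q}$-linear and $\operatorname{cyc}(\sigma)=1$. By Lemma 5.1(1), $\sigma x/x$ is $k$-divisible for every $x\in\Omega^\times$. It is therefore a unit, and its residue is divisible in a number field, so the residue is $1$. In particular $\sigma$ is an isometry, and $\sigma(e^t)=e^{\sigma t}$.

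The elements $t,\sigma t,e^t,e^{\sigma t}$ lie in $\Omega$, which has transcendence degree $2$. By Ax's theorem [Ax], two $\mathbf Q$-linearly independent power series without constant term generate, together with their exponentials, a field of transcendence degree at least $3$. So $\sigma t\in\mathbf Qt$. The condition on residues now gives $\sigma t=t$ and $\sigma(t^{1/m})=t^{1/m}$ for all $m$. By continuity $\sigma=1$. ∎
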